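\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\def\QED{\hfill\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\def\proof{\noindent{\it Proof: }}
\newcommand{\bP}{\bar P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\allowdisplaybreaks

\begin{document}
\title{On the Limits of Separability for Treating Interference as Noise\\
in $K$ user Parallel Gaussian Interference Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
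Sun and Jafar showed that treating interference as noise (TIN) separately on each sub-channel achieves the sum generalized degrees of freedom (GDoF) of a $K$ user parallel Gaussian interference network, provided that every sub-channel satisfies the strength condition of Geng et al.\ and is invertible. We study how far the strength condition itself can be relaxed. For every $K\ge3$ we give an explicit, strictly weaker condition under which separate TIN achieves the entire GDoF region, with no invertibility assumption. For $K=3$ the new condition is the weakest possible: if a network violates it, then TIN fails either on that network or on two relabeled copies of it used in parallel. In particular, two sub-channels on which TIN is optimal individually can be inseparable. For every $K\ge4$ we prove that no weakest condition exists. There are two regimes of channel strengths, each of which guarantees that separate TIN is optimal, such that joint coding is strictly better on a network that mixes them.
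\end{abstract}

\section{Introduction}

Power control combined with treating interference as noise (TIN) is one of the few schemes whose optimality can be established for asymmetric networks with many users. Geng et al.\ \cite{Geng} proved that it achieves the generalized degrees of freedom (GDoF) region of the $K$ user Gaussian interference network whenever each direct link, in dB scale, is at least as strong as the user's strongest outgoing and strongest incoming cross links put together. Yi and Caire \cite{YiCaire} related TIN power control to the assignment problem. They found a weaker condition under which the TIN region is convex, and proved optimality under an additional connectivity assumption. Chan, Wang and Jafar \cite{CWJ} proved optimality throughout this convex regime when the transmitters know the channel only to finite precision. These results concern a single sub-channel.

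Parallel sub-channels raise a further difficulty, because coding across them can increase capacity \cite{Sankar} and even the degrees of freedom \cite{CJ}. For two users with sufficiently weak interference, separate TIN achieves the sum-capacity \cite{Shang}. For $K$ users, the closest earlier work is that of Sun and Jafar \cite{SunJafar}. Their main theorem says that separate TIN achieves the sum-GDoF if each sub-channel satisfies the condition of Geng et al.\ and has an invertibility property, which concerns the signal levels selected by an optimal partition of the users into cycles. They leave the GDoF region open.

The strength condition in that theorem is inherited from the case of one sub-channel, and it is not clear that it is the right one for parallel networks. One might hope that it is enough for TIN to be optimal on each sub-channel, for whatever reason. One might also suspect that any violation of the condition can be exploited by joint coding. We show that both guesses are wrong. The question is then the following: what is the largest set of channel strengths from which sub-channels can be drawn freely, with separate TIN remaining optimal?

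We first give, for every $K\ge3$, a set that strictly contains the regime of Geng et al.\ and on which separate TIN achieves the whole GDoF region. In this set all but two of the users may have direct links only about half as strong, in dB scale, as the theorem of Sun and Jafar requires. We then show that for three users this set is exactly the largest one. Finally, we show that for four or more users there is no largest set.

\section{System Model, Definitions, and Notation}

\subsection{Gaussian Interference Network Model}
There are $K$ users and $M$ sub-channels. With $\bP=\sqrt P$, Receiver $j\in[K]$ observes
\begin{equation}
Y_j^{[m]}(t)=\sum_{i=1}^K h_{ji}^{[m]}\bP^{\alpha_{ji}^{[m]}}X_i^{[m]}(t)+Z_j^{[m]}(t)
\end{equation}
on sub-channel $m\in[M]$ at time $t\in[n]$. The noise is i.i.d.\ standard Gaussian. The strengths satisfy $\alpha_{ji}^{[m]}\ge0$ and $\alpha_{ii}^{[m]}>0$. The coefficients $h_{ji}^{[m]}$ are nonzero real numbers that do not depend on $P$; in \cite{SunJafar} they are signs. All nodes know the channel. Transmitter $i$ encodes an independent message for Receiver $i$, subject to $\frac1n\sum_{t,m}\mathbb E|X_i^{[m]}(t)|^2\le1$. The GDoF region $\cD$ consists of the limits, as $P\to\infty$, of achievable rate tuples divided by $\log\bP$. Logarithms are to base 2.

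Bold letters denote vectors indexed by sub-channels, such as $\ba_{ji}=(\alpha_{ji}^{[m]})_m$. We write $|\bx|$ for the sum of the entries of $\bx\in\mathbb R_+^M$. Inequalities, maxima $\vee$, minima $\wedge$ and positive parts are taken entrywise.

\subsection{Covers and TIN Regions}
Consider one sub-channel with strength matrix $\alpha=(\alpha_{ji})$.

{\bf Cover:} A cover is a pair $(x,u)\in\mathbb R_+^K\times\mathbb R_+^K$ with $x_i+u_j\ge\alpha_{ji}$ for all $i\ne j$. These are the assignment labels used in \cite{YiCaire}. If each Transmitter $i$ uses power of order $P^{-x_i}$, then interference and noise at Receiver $j$ have power $O(P^{u_j})$. For weights $\mu\in\mathbb R_+^K$, let
\[
T_\alpha(\mu)=\min_{\text{covers }(x,u)}\ \sum_i\mu_i(x_i+u_i).
\]

{\bf TIN Regions:} The region achieved by TIN, denoted $\cP^*(\alpha)$, is the set of $d\in\mathbb R_+^K$ such that some cover satisfies $d_i\le(\alpha_{ii}-x_i-u_i)^+$ for all $i$. Omitting the positive part defines a subset $\cP(\alpha)$. Theorem 2 of \cite{Geng} states that, for every $\alpha$,
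\begin{equation}\label{eq:cycle}
\cP(\alpha)=\Big\{d\in\mathbb R_+^K:\ \sum_{i\in\pi}d_i\le\sum_{i\in\pi}\alpha_{ii}-w(\pi)\ \text{ for all cycles }\pi\Big\}.
\end{equation}
Here a cycle $\pi$ is a cyclically ordered set of users, and $w(\pi)$ is the total strength of the cross links along it, which is zero for a single user. Separate TIN achieves the Minkowski sum $\sum_m\cP^*(\alpha^{[m]})$.

{\bf Excess:} The excess of user $i$ is
\[
e_i=\max_{j\ne i}\alpha_{ji}+\max_{k\ne i}\alpha_{ik}-\alpha_{ii}.
\]
The condition of Geng et al.\ is that $e_i\le0$ for all $i$.

\subsection{Separable Regimes}
A \emph{separable regime} is a set of $K\times K$ strength matrices that is closed under relabeling the users and has the following property. For every $M\ge1$, every choice of $\alpha^{[1]},\ldots,\alpha^{[M]}$ from the set, and all coefficients, separate TIN achieves $\cD$.

\section{Optimality of TIN for Parallel Interference Networks}

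\subsection{A Larger Regime for $K$ Users}
A positive excess can be tolerated if the user's strongest interferer has a sufficiently strong link to the receiver that the user disturbs most.

{\bf The Regime $\cR_K$:} A matrix $\alpha$ belongs to $\cR_K$ if, for every user $i$ with $e=e_i>0$, there are two distinct users $j,k\ne i$ such that
\begin{align}
e&\le\alpha_{ji}-\max_{l\ne i,j}\alpha_{li}, &
e&\le\alpha_{ik}-\max_{l\ne i,k}\alpha_{il},\label{C1}\\
e&\le\alpha_{jk}-\alpha_{lk}\quad\forall l\ne i,j,k, &
e&\le\alpha_{jk}-\alpha_{jl}\quad\forall l\ne i,j,k,\label{C2}\\
e&\le\alpha_{jk}-\alpha_{ik}+\Big(\alpha_{ij}-\max_{l\ne i,j}\alpha_{lj}\Big)^+, &
e&\le\alpha_{jk}-\alpha_{ji}+\Big(\alpha_{ki}-\max_{l\ne i,k}\alpha_{kl}\Big)^+.\label{C3}
\end{align}
By (\ref{C1}), $j$ and $k$ attain the two maxima in the definition of $e_i$. Transposing $\alpha$ exchanges $j$ with $k$ and the left column with the right column, so $\cR_K$ is invariant under transposition. Our main result is the following.

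\begin{theorem}\label{thm:main}
If every sub-channel of a $K$ user parallel Gaussian interference network has its strength matrix in $\cR_K$, then, for all coefficients,
\[
\cD=\cP(\alpha^{[1]})+\cdots+\cP(\alpha^{[M]}).
\]
In particular, $\cR_K$ is a separable regime.
\end{theorem}

The proof is in Section \ref{sec:main}.

{\it Remark:} Under the condition of Geng et al.\ there is nothing to check. Theorem \ref{thm:main} therefore contains the main theorem of Sun and Jafar \cite[Theorem 5]{SunJafar}. The next example shows how much further it reaches.

\begin{example}\label{ex:half}
Let $K\ge3$ and $c>3$, and fix two users $j\ne k$. Choose all cross strengths arbitrarily in $[0,1]$. Then add $c$ to every cross link into Receiver $j$, and add $c$ to every cross link out of Transmitter $k$. Let $\alpha_{jj},\alpha_{kk}\ge2c+2$, so that $e_j,e_k\le0$. For the other $K-2$ users, the condition of Geng et al.\ requires $\alpha_{ii}\ge2c$ at the least. For Theorem \ref{thm:main} it suffices that $\alpha_{ii}\ge c+3$, since then $e_i\le c-1$, while every right-hand side in (\ref{C1})--(\ref{C3}) is at least $c-1$. The pair $(j,k)$ and all strengths may differ between sub-channels.
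\end{example}

\subsection{The Exact Regime for 3 Users}
Joint coding can improve on a TIN operating point in two ways. A receiver may have unused signal levels on which it can overhear an interferer. Alternatively, a transmitter may have levels that are useless to its own receiver but still reach another one.

\begin{lemma}\label{lem:gain}
Let $(x,u)$ be a cover of a $K\times K$ matrix $\alpha$ with $x_l+u_l\le\alpha_{ll}$ for all $l$, and let $\Sigma=\sum_l(\alpha_{ll}-x_l-u_l)$. Suppose that
\begin{itemize}
\item[(a)] $\epsilon=x_i+\alpha_{ik}-\alpha_{ii}>0$ for some $k\ne i$, or
\item[(b)] $\epsilon=u_i+\alpha_{ji}-\alpha_{ii}>0$ for some $j\ne i$.
\end{itemize}
Then there are $K-1$ relabeled copies of $\alpha$ whose parallel network has sum-GDoF at least $(K-1)\Sigma+\epsilon$, for all coefficients.
\end{lemma}

For three users, these two schemes match the outer bound behind Theorem \ref{thm:main}.

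\begin{theorem}\label{thm:three}
The regime $\cR_3$ consists of the matrices that satisfy, for all distinct $i,j,k$,
\begin{align}
\alpha_{ii}&\ge\alpha_{ij}+\alpha_{ji},\label{eq:pair}\\
\alpha_{ii}&\ge\alpha_{ji}+\alpha_{ik}-\Big(\alpha_{jk}-\max\big\{\alpha_{ik}-(\alpha_{ij}-\alpha_{kj})^+,\ \alpha_{ji}-(\alpha_{ki}-\alpha_{kj})^+\big\}\Big)^+.\label{eq:triple}
\end{align}
If $\alpha\notin\cR_3$, then for all coefficients either TIN does not achieve the GDoF region of $\alpha$, or separate TIN does not achieve the sum-GDoF of two suitably relabeled copies of $\alpha$. Hence $\cR_3$ is the largest separable regime for three users.
\end{theorem}

The proofs are in Sections \ref{sec:gain} and \ref{sec:three}. The second alternative in Theorem \ref{thm:three} can occur without the first.

\begin{example}\label{ex:insep}
Let
\[
\alpha=\begin{pmatrix}9&1&2\\3&8&1\\5&6&9\end{pmatrix},
\]
where rows correspond to receivers. Section \ref{sec:example} shows that TIN achieves the entire GDoF region of this network. Its sum-GDoF is $15$, attained by the cover $x=(0,0,0)$, $u=(2,3,6)$. Since $u_2+\alpha_{32}-\alpha_{22}=1$, Lemma \ref{lem:gain} gives two relabeled copies with sum-GDoF at least $31>15+15$. Thus optimality of TIN on every sub-channel does not imply separability.
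\end{example}

\subsection{Four or More Users}
It is natural to ask for the largest separable regime for every $K$. To see why there is none, consider networks in which each cross gain is the product of a transmitter gain and a receiver gain.

{\bf The Regime $\cS_K$:} A matrix $\alpha$ belongs to $\cS_K$ if there are $\rho,\kappa\in\mathbb R_+^K$ with $\alpha_{ji}=\rho_j+\kappa_i$ for all $i\ne j$, and (\ref{eq:pair}) holds for all $i\ne j$.

\begin{theorem}\label{thm:product}
$\cS_K$ is a separable regime, and on it $\cD=\sum_m\cP(\alpha^{[m]})$.
\end{theorem}

\proof On each sub-channel put $\sigma_i=\rho_i+\kappa_i$ and $\beta_i=\alpha_{ii}-\sigma_i$. Then (\ref{eq:pair}) reads $\beta_j\ge\sigma_i$ for $j\ne i$. For a cycle with at least two users, the bound in (\ref{eq:cycle}) reads $\sum_{i\in\pi}d_i\le\sum_{i\in\pi}\beta_i$.

Let $d\in\cD$. Deleting users cannot hurt the remaining ones, and every two-user sub-network lies in $\cR_2$. Theorem \ref{thm:main} therefore gives
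\[
d_i\le|\boldsymbol\beta_i|+|\boldsymbol\sigma_i|,\qquad
d_i+d_j\le|\boldsymbol\beta_i|+|\boldsymbol\beta_j|\quad(i\ne j).
\]
Choose $i$ to maximize $d_i-|\boldsymbol\beta_i|$, and let $\tau$ be the positive part of this maximum. Then $d_j\le|\boldsymbol\beta_j|-\tau$ for $j\ne i$, and we can write $\tau=\sum_m\tau_m$ with $0\le\tau_m\le\sigma_i^{[m]}$. On sub-channel $m$, assign $\beta_i^{[m]}+\tau_m$ to user $i$ and $\beta_j^{[m]}-\tau_m\ge0$ to each $j\ne i$. This point lies in $\cP(\alpha^{[m]})$, and the sum of these points dominates $d$. \QED

\begin{theorem}\label{thm:nolargest}
For every $K\ge4$ there is a parallel network with $15$ sub-channels from $\cR_K\cup\cS_K$ on which separate TIN does not achieve $\cD$. Hence there is no largest separable regime for $K\ge4$.
\end{theorem}

The network is constructed in Section \ref{sec:nolargest}.

\section{Proofs}

\subsection{Two Inequalities for Signal Levels}
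We first reduce a code to two functions per user. Informally, $D_i(\bx)$ is the entropy missing from the top $\bx$ levels of Transmitter $i$, and $G_j(\bu)$ is the entropy of the interference in the lowest $\bu$ levels of Receiver $j$, given the interference above them. The use of quantized signal levels follows \cite{ADT,BT}. A function $F$ is supermodular if $F(\bx\vee\by)+F(\bx\wedge\by)\ge F(\bx)+F(\by)$, and submodular if $-F$ is supermodular.

\begin{lemma}\label{lem:levels}
Let the strengths be arbitrary and let $d\in\cD$. There are nondecreasing supermodular functions $D_i,G_i$ on $\mathbb R_+^M$, vanishing at $\mathbf 0$, with the following properties. If $\bx+\bu\le\ba_{ii}$, then
\begin{equation}\label{A}
d_i+D_i(\bx)+G_i(\bu)\le|\ba_{ii}|.
\end{equation}
If $i\ne j$, $\bx\le\bx'$, $\bu\le\bu'$, $\bx+\bu'\ge\ba_{ji}$ and $\bx'+\bu\ge\ba_{ji}$, then
\begin{equation}\label{B}
D_i(\bx')-D_i(\bx)+G_j(\bu')-G_j(\bu)\ge|(\ba_{ji}-\bx-\bu)^+|.
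\end{equation}
\end{lemma}

These properties are unchanged when $D$ and $G$ are exchanged and all strength matrices are transposed. We call this symmetry \emph{reciprocity}.

\medskip
\proof Take a sequence of codes with $P\to\infty$, vanishing error probability, and normalized rates tending to $d$. Constants in $O(\cdot)$ depend on neither $n$ nor $P$. We use a standard fact: if an array of $nM$ integers can be estimated from a random variable $B$ with average squared error $O(1)$, then its entropy given $B$ is $O(n)$.

Let $V_j^{[m]}(t)$ be the noiseless interference at Receiver $j$, and let $Q(x)=2^{\lfloor x\log\bP\rfloor}$. Define the arrays
\[
X_i\langle\bx\rangle=\big(\lfloor Q(x_m)X_i^{[m]}(t)\rfloor\big)_{m,t},\qquad
V_j\langle\bu\rangle=\big(\lfloor V_j^{[m]}(t)/Q(u_m)\rfloor\big)_{m,t}.
\]
The quantizers are nested, so the entropies of these arrays are monotone and submodular in $\bx$ and in $\bu$. After division by $n\log\bP$ they are $1$-Lipschitz in each coordinate, up to an error $O(1/\log P)$, and bounded at $\mathbf0$. Along a subsequence they therefore converge pointwise, to a nondecreasing function $f_i(\bx)$ and a nonincreasing function $g_j(\bu)$, both submodular and $1$-Lipschitz in each coordinate. The power constraint gives $f_i(\mathbf0)=0$. Thus
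\[
D_i(\bx)=|\bx|-f_i(\bx),\qquad G_j(\bu)=g_j(\mathbf0)-g_j(\bu)
\]
are nondecreasing, supermodular and zero at $\mathbf0$.

To prove (\ref{A}) we may assume $\bx+\bu=\ba_{ii}$. Let $S$ be the array of desired signals at Receiver $i$, and put $A=\lfloor S\rfloor+\lfloor V_i\rfloor$. Then $Y_i=A+E+Z_i$, where the entries of $E$ lie in $[0,2)$. Hence $I(X_i;Y_i|A)\le h(E+Z_i)-h(Z_i)=O(n)$. Since $V_i$ is independent of $X_i$,
\[
I(X_i;Y_i)\le H(A)-H(V_i\langle\mathbf0\rangle)+O(n).
\]
Given $X_i\langle\bx\rangle$ and $V_i\langle\bu\rangle$, each entry of $A$ on sub-channel $m$ lies in an interval of length $O(\bP^{u_m})$. Fano's inequality now gives $d_i\le f_i(\bx)+g_i(\bu)+|\bu|-g_i(\mathbf0)$, which is (\ref{A}).

To prove (\ref{B}), put $\by=(\ba_{ji}-\bu)^+$ and $\by'=(\ba_{ji}-\bu')^+$, and let $X_{-i}$ denote the inputs of all other users. We can estimate $V_j\langle\bu'\rangle$ from $(X_{-i},X_i\langle\by'\rangle)$ with bounded error. We can also estimate $X_i\langle\by\rangle$ from $(X_{-i},V_j\langle\bu\rangle)$ with bounded average squared error; on sub-channels with $y_m=0$ this is just the power constraint. Therefore
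\begin{align*}
H(V_j\langle\bu\rangle\,|\,V_j\langle\bu'\rangle)
&\ge H(V_j\langle\bu\rangle\,|\,X_{-i},X_i\langle\by'\rangle)-O(n)\\
&\ge H(X_i\langle\by\rangle\,|\,X_{-i},X_i\langle\by'\rangle)-O(n),
\end{align*}
and $X_{-i}$ can be dropped by independence. Since $\by'\le\bx\wedge\by$, we obtain
\[
G_j(\bu')-G_j(\bu)\ge f_i(\by)-f_i(\by')\ge f_i(\bx\vee\by)-f_i(\bx).
\]
Since $\bx\vee\by\le\bx'$, we also have
\[
D_i(\bx')-D_i(\bx)\ge|(\by-\bx)^+|-f_i(\bx\vee\by)+f_i(\bx).
\]
The sum of the last two inequalities is (\ref{B}). \QED

\medskip
We also need the Lov\'asz extension \cite{Lovasz}. A \emph{profile} $p=(p^{[m]})_m$ is a tuple of nonnegative, nonincreasing step functions on $(0,\infty)$ with bounded support. Let $\bx(p,\lambda)$ be the vector of lengths of the intervals $\{p^{[m]}>\lambda\}$. For a supermodular $F$ with $F(\mathbf0)=0$, put
\[
\hat F(p)=\int_0^\infty F(\bx(p,\lambda))\,d\lambda .
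\]
Cut the support of $p$ into finitely many intervals, called cells, on which $p$ is constant. List the cells in an order that runs from left to right within each sub-channel. Let $\bz^\nu$ be the vector of lengths covered by the first $\nu$ cells, and let $p_\nu$ be the value of $p$ on cell $\nu$. The next lemma is standard.

\begin{lemma}\label{lem:lovasz}
We have $\hat F(p)\le\sum_\nu p_\nu[F(\bz^\nu)-F(\bz^{\nu-1})]$, with equality if $p_\nu$ is nonincreasing in $\nu$. Consequently $\hat F(p+p')\ge\hat F(p)+\hat F(p')$.
\end{lemma}

\proof For $\bx=\bx(p,\lambda)$, write $F(\bx)=\sum_\nu[F(\bx\wedge\bz^\nu)-F(\bx\wedge\bz^{\nu-1})]$. Term $\nu$ vanishes if $p_\nu\le\lambda$. Otherwise it is at most $F(\bz^\nu)-F(\bz^{\nu-1})$ by supermodularity, with equality when the $p_\nu$ are nonincreasing. Integrating over $\lambda$ proves the first claim, which also allows extra cells with $p_\nu=0$. For the second claim, use common cells for $p$ and $p'$, listed by nonincreasing $p+p'$. \QED

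\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}
We will show that every $d\in\cD$ satisfies
\begin{equation}\label{eq:goal}
\sum_i\mu_id_i\le\sum_m\Big[\sum_i\mu_i\alpha_{ii}^{[m]}-T_{\alpha^{[m]}}(\mu)\Big]\qquad\forall\mu\in\mathbb R_+^K .
\end{equation}
This implies the theorem, as follows. If $\mu$ is the indicator of a cycle $\pi$, then $T_\alpha(\mu)\ge w(\pi)$. So for $M=1$, (\ref{eq:goal}) and (\ref{eq:cycle}) give $\cP^*(\alpha)\subseteq\cD\subseteq\cP(\alpha)$. Using a cover that attains $T_\alpha(\mu)$, we see that each bracket in (\ref{eq:goal}) equals the maximum of $\sum_i\mu_id_i$ over $\cP(\alpha^{[m]})$. The set $\sum_m\cP(\alpha^{[m]})$ is compact, convex and downward closed in $\mathbb R_+^K$, so it contains every $d\ge0$ that satisfies (\ref{eq:goal}).

By continuity, we may assume that all $\mu_i$ are positive and that $\mu_i\ne\mu_j+\mu_k$ for distinct $i,j,k$. We split the signal levels into a low, a middle and a high part, in the spirit of the Dulmage--Mendelsohn decomposition \cite{DM}. Steps 1--3 concern one sub-channel, whose index is omitted. Endpoints of intervals are ignored.

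\paragraph{Step 1: Low levels and their loads.}
A \emph{transmit level} is a pair $(l,x)$ with $0<x<\max_{v\ne l}\alpha_{vl}$, where $x$ is the depth below full power. A \emph{receive level} is a pair $(v,u)$ with $0<u<\max_{l\ne v}\alpha_{vl}$, where $u$ is the height above the noise. These two levels are \emph{adjacent} if $l\ne v$ and $x+u=\alpha_{vl}$.

Consider a user $i$ with $e=e_i>0$, and its users $j,k$. By (\ref{C1}), $e\le\min(\alpha_{ji},\alpha_{ik})$. Hence no cross link into or out of user $i$ is stronger than $\alpha_{ii}$, and the same is clearly true for users without positive excess. Put $e'=(e+\alpha_{ik}-\alpha_{jk})^+$. By (\ref{C3}),
\begin{equation}\label{eq:eprime}
e'>0\quad\Longrightarrow\quad\alpha_{ij}-e'\ge\alpha_{lj}\quad\forall l\ne i,j .
\end{equation}
In particular $e'\le\alpha_{ij}\le\alpha_{ik}$, and so $e\le\alpha_{jk}$.

Call a member of $\{i,j,k\}$ \emph{heavy} if its weight exceeds the sum of the other two weights. User $i$ marks levels as follows.
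\begin{itemize}
\item If $j$ is heavy, it marks nothing.
\item If $j$ is not heavy, it marks the transmit levels $(i,x)$ with $x>\alpha_{ji}-e$ and the receive levels $(j,u)$ with $u<e$.
\item If neither $i$ nor $j$ is heavy, it also marks the transmit levels $(k,x)$ with $x>\alpha_{jk}-e$. If moreover $e'>0$, it marks the receive levels $(i,u)$ with $u<e'$ and the transmit levels $(j,x)$ with $x>\alpha_{ij}-e'$.
\end{itemize}
By the left columns of (\ref{C1}) and (\ref{C2}), by (\ref{eq:eprime}), and by the definition of $e'$,
\begin{equation}\label{eq:closed}
\text{every neighbor of a transmit level marked by $i$ is also marked by $i$.}
\end{equation}
A level is \emph{low} if some user marks it. The low transmit levels of user $l$ are those with $x>b_l$, and the low receive levels of user $v$ are those with $u<r_v$, for suitable $b_l,r_v\ge0$. If there are none, we set $b_l=\max_{v\ne l}\alpha_{vl}$ or $r_v=0$, respectively. By (\ref{eq:closed}), $(b,r)$ is a cover.

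For a low receive level $(v,u)$, let $N(v,u)=\{l\ne v:\alpha_{vl}-u>b_l\}$ be the set of users that have a low transmit level adjacent to it. For the levels marked by $i$, we have $N(j,u)\ni i$ if $i$ is heavy. Otherwise we have $N(j,u)\supseteq\{i,k\}$ and $N(i,u)\supseteq\{j,k\}$. In each case the total weight of $N(v,u)$ exceeds $\mu_v$, so there is a unique $\theta(v,u)>0$ with
\begin{equation}\label{eq:water}
\sum_{l\in N(v,u)}\big(\mu_l-\theta(v,u)\big)^+=\mu_v .
\end{equation}
We let $(v,u)$ send the amount $(\mu_l-\theta(v,u))^+$ to its adjacent level of each user $l\in N(v,u)$. The \emph{load} of a low transmit level is the total amount it receives.

Enlarging $N$ can only increase $\theta$. We may therefore bound the loads by solving (\ref{eq:water}) for the subsets just listed. Together with (\ref{eq:closed}), this gives the following upper bounds on the loads of the transmit levels marked by $i$.
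\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|ccc}
& levels of $i$ & levels of $j$ & levels of $k$\\\hline
$i$ heavy & $\mu_j$ & -- & --\\
$k$ heavy & $0$ & $0$ & $\mu_i+\mu_j$\\
none heavy & $\frac{\mu_i+\mu_j-\mu_k}2$ & $\frac{\mu_i+\mu_j-\mu_k}2$ & $\frac{\mu_j+\mu_k-\mu_i}2+\frac{\mu_i+\mu_k-\mu_j}2=\mu_k$
\end{tabular}
\end{center}
Thus a level of user $l$ has load at most $\mu_l$. Equality is possible only in the bottom right entry, and it requires a positive amount from a level $(j,u)$ with $u<e$.

Define $p_l(x)$ to be $\mu_l$ for $x<b_l$, the load of $(l,x)$ if this level is low, and zero for all larger $x$.

\paragraph{Step 2: High levels.}
Apply Step 1 to the transposed matrix, so that transmit and receive levels change roles, and call the marked levels \emph{high}. The high transmit levels are the $(l,x)$ with $x<a_l$, and the high receive levels are the $(v,u)$ with $u>s_v$, where $(a,s)$ is a cover. Every neighbor of a high receive level is high. Let $q_v(u)$ be the counterpart of $p_l(x)$. We claim that
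\begin{equation}\label{eq:price}
p_i(x)+q_i(u)\le\mu_i\qquad\text{whenever }x+u=\alpha_{ii}.
\end{equation}
This is clear unless both terms are nonzero. In that case $e=e_i>0$, $x>\alpha_{ji}-e$ and $u>\alpha_{ik}-e$. The table and its transposed version bound the pair $(p_i(x),q_i(u))$ by
\[
(\mu_j,\mu_k),\qquad(\mu_i,0),\qquad(0,\mu_i),\qquad
\Big(\frac{\mu_i+\mu_j-\mu_k}2,\ \frac{\mu_i+\mu_k-\mu_j}2\Big)
\]
when $i$, $j$, $k$ or none of them is heavy, respectively. This proves (\ref{eq:price}).

\paragraph{Step 3: No level is both low and high.}
Let $I$ and $J$ be the sets of transmit and receive levels that are both low and high. Let $\mu(I)$ and $\mu(J)$ be their lengths, where the levels of user $l$ count with weight $\mu_l$. In Step 1, a level in $J$ sends its whole weight to adjacent low levels, and these are high as well. Hence
\[
\mu(J)\le\text{total load on }I\le\mu(I).
\]
The transposed argument gives $\mu(I)\le\mu(J)$. So almost every level $(l,x)$ in $I$ has the full load $\mu_l$, and receives all of it from $J$.

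Suppose that $\mu(I)>0$. By the equality case of the table, there is a user $i$, with none of $i,j,k$ heavy, such that $J$ contains a set of levels $(j,u)$, $u<e$, of positive length. The adjacent levels $(i,\alpha_{ji}-u)$ are both low and high, so they lie in $I$. Their load is less than $\mu_i$, which is a contradiction. Thus $\mu(I)=\mu(J)=0$, that is,
\begin{equation}\label{eq:order}
a_l\le b_l\quad\text{and}\quad r_l\le s_l\qquad\forall l .
\end{equation}

\paragraph{Step 4: The low and high parts of all sub-channels.}
Carry out Steps 1--3 on every sub-channel, with the same $\mu$. This yields vectors $\mathbf a_l,\mathbf b_l,\mathbf r_l,\mathbf s_l$ and tuples of functions $p_l,q_l$. Take $D_l,G_l$ from Lemma \ref{lem:levels}, and put $F_l(\by)=D_l(\mathbf b_l+\by)-D_l(\mathbf b_l)$.

Let $\tau_{vl}^{[m]}(y)$ be the amount that Receiver $v$ sends to the level $(l,b_l^{[m]}+y)$ of sub-channel $m$. Within a sub-channel, $N(v,u)$ and $\theta(v,u)$ can only grow as $u$ decreases. Hence $\tau_{vl}$ is a profile. Since $\sum_v\tau_{vl}\le\mu_l$, so is $p_l$, and Lemma \ref{lem:lovasz} gives
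\begin{equation}\label{eq:split}
\hat D_l(p_l)=\mu_lD_l(\mathbf b_l)+\hat F_l\Big(\sum_{v\ne l}\tau_{vl}\Big)\ge\mu_lD_l(\mathbf b_l)+\sum_{v\ne l}\hat F_l(\tau_{vl}).
\end{equation}

Fix Receiver $v$. Cut its low levels, on all sub-channels, into finitely many cells on which $N$ is constant. List the cells by nondecreasing $\theta$, proceeding downward within each sub-channel. Write $N_\nu$ and $\theta_\nu$ for the values on cell $\nu$. Removing the cells in this order gives height vectors $\mathbf r_v=\bu^0\ge\bu^1\ge\cdots\ge\bu^L=\mathbf0$.

For $l\ne v$ put $\bx_l^\nu=\mathbf b_l\vee(\ba_{vl}-\bu^\nu)$. Then $\bx_l^0=\mathbf b_l$, and $\bx_l^\nu=\bx_l^{\nu-1}$ unless $l\in N_\nu$. For $l\in N_\nu$, inequality (\ref{B}) gives
\[
D_l(\bx_l^\nu)-D_l(\bx_l^{\nu-1})+G_v(\bu^{\nu-1})-G_v(\bu^\nu)\ge|\bu^{\nu-1}-\bu^\nu| .
\]
Multiply by $(\mu_l-\theta_\nu)^+$, and sum over $l\in N_\nu$ and over $\nu$. These multipliers are nonincreasing in $\nu$ for all $l$ simultaneously, which is the reason for the rule (\ref{eq:water}). The equality case of Lemma \ref{lem:lovasz} therefore applies to every $l$, and
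\[
\sum_{l\ne v}\hat F_l(\tau_{vl})+\mu_vG_v(\mathbf r_v)\ge\mu_v|\mathbf r_v| .
\]
Summing over $v$ and using (\ref{eq:split}) gives the first inequality below. The second follows by reciprocity.
\begin{align}
\sum_l\hat D_l(p_l)&\ge\sum_l\mu_l\big[D_l(\mathbf b_l)+|\mathbf r_l|-G_l(\mathbf r_l)\big],\label{eq:low}\\
\sum_l\hat G_l(q_l)&\ge\sum_l\mu_l\big[G_l(\mathbf s_l)+|\mathbf a_l|-D_l(\mathbf a_l)\big].\label{eq:high}
\end{align}

The profiles $p_l$ and $q_l$ vanish beyond $\ba_{ll}$, so (\ref{eq:price}) implies $\bx(p_l,\lambda)+\bx(q_l,\mu_l-\lambda)\le\ba_{ll}$ for $0<\lambda<\mu_l$. Applying (\ref{A}) to this pair and integrating over $\lambda$ gives
\[
\mu_l(|\ba_{ll}|-d_l)\ge\hat D_l(p_l)+\hat G_l(q_l).
\]
Combining this with (\ref{eq:low}) and (\ref{eq:high}), we obtain
\begin{equation}\label{eq:middle}
\sum_l\mu_l(|\ba_{ll}|-d_l)\ge\sum_l\mu_l\big[|\mathbf a_l|+D_l(\mathbf b_l)-D_l(\mathbf a_l)+|\mathbf r_l|+G_l(\mathbf s_l)-G_l(\mathbf r_l)\big].
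\end{equation}

\paragraph{Step 5: The middle part.}
For $0\le m\le M$, let $(\bx_l^{(m)},\bu_l^{(m)})$ agree with $(\mathbf b_l,\mathbf r_l)$ on the first $m$ sub-channels and with $(\mathbf a_l,\mathbf s_l)$ on the others. Since both pairs are covers, $\bx_l^{(m)}+\bu_v^{(m)}\ge\ba_{vl}$ for $l\ne v$. By (\ref{eq:order}), the numbers
\[
\delta_l^{[m]}=D_l(\bx_l^{(m)})-D_l(\bx_l^{(m-1)}),\qquad
\gamma_v^{[m]}=G_v(\bu_v^{(m-1)})-G_v(\bu_v^{(m)})
\]
are nonnegative, and (\ref{B}) gives $\delta_l^{[m]}+\gamma_v^{[m]}\ge\alpha_{vl}^{[m]}-a_l^{[m]}-r_v^{[m]}$. In other words, $(a^{[m]}+\delta^{[m]},\,r^{[m]}+\gamma^{[m]})$ is a cover of sub-channel $m$. By telescoping, the right-hand side of (\ref{eq:middle}) equals
\[
\sum_m\sum_l\mu_l\big(a_l^{[m]}+\delta_l^{[m]}+r_l^{[m]}+\gamma_l^{[m]}\big)\ge\sum_mT_{\alpha^{[m]}}(\mu).
\]
This proves (\ref{eq:goal}). \QED

\subsection{Proof of Lemma \ref{lem:gain}}\label{sec:gain}
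Decoding an interferer jointly across sub-channels is a known source of inseparability \cite{Sankar}, and so is cancelling interference by adding outputs \cite{CJ}. Part (a) uses the first idea. Part (b) combines the second with modulo precoding \cite{Tomlinson}.

(a) Note that $x_k\ge\alpha_{ik}-u_i\ge\epsilon$. Index the sub-channels by the users $l\ne k$, and let sub-channel $l$ be $\alpha$ with the labels $i$ and $l$ exchanged. On each sub-channel, run TIN with the correspondingly relabeled cover. In addition, Transmitter $k$ superimposes one and the same Gaussian codeword on all sub-channels, with power of order one, carrying $\epsilon$ GDoF.

On sub-channel $l$, Receiver $l$ hears this codeword at strength $\alpha_{ik}$, and everything else at strength at most $\alpha_{ii}-x_i=\alpha_{ik}-\epsilon$. Receiver $k$ hears it at strength $\alpha_{kk}$, and everything else at strength at most $\alpha_{kk}-x_k\le\alpha_{kk}-\epsilon$. So every receiver can decode the codeword, remove it from all sub-channels, and then decode its TIN messages.

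(b) Note that $u_j\ge\alpha_{ji}-x_i\ge\epsilon$. Index the sub-channels by the users $l\ne j$, and let sub-channel $l$ be $\alpha$ with the labels $i$ and $l$ exchanged. Let $(x^{[m]},u^{[m]})$ be the relabeled covers. For a small constant $\eta>0$, put $\Lambda=\eta\bP^\epsilon$. Take independent variables $U_l^{[m]}$, uniform on $[0,\eta\bP^{-x_l^{[m]}}]$, and $W$, uniform on $[0,\Lambda)$.

Each Transmitter $l$ sends $(U_l^{[m]})_m$ with one correction. For $l\ne j$, the correction is added on sub-channel $l$. It makes the total contribution of user $l$ to $\sum_mY_j^{[m]}$ equal to $0$ modulo $\Lambda$. This needs amplitude $O(\eta\bP^{\epsilon-\alpha_{ji}})=O(\eta\bP^{u_i-\alpha_{ii}})$. Transmitter $j$ adds its correction on any one sub-channel, making its own contribution equal to $W$ modulo $\Lambda$. This needs amplitude $O(\eta\bP^{\epsilon-\alpha_{jj}})=O(\eta\bP^{u_j-\alpha_{jj}})$.

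Since $u_l-\alpha_{ll}\le-x_l$ for all $l$, no correction increases the order of a transmit power. Also, each correction reaches its own receiver no higher than the interference level given by the cover. Hence $U_l^{[m]}$ can be estimated from $Y_l^{[m]}$ with root mean square error $O(\bP^{u_l^{[m]}-\alpha_{ll}^{[m]}})$. Moreover, $\sum_mY_j^{[m]}$ equals $W$ plus noise modulo $\Lambda$, so $h(W|Y_j)\le O(1)$. It follows that
\[
I(U_j,W;Y_j)+\sum_{l\ne j}I(U_l;Y_l)\ge\big((K-1)\Sigma+\epsilon\big)\log\bP-O(1).
\]
The inputs are independent across users and meet the power constraints for small $\eta$. Random coding therefore achieves these mutual informations simultaneously. \QED

\subsection{Proof of Theorem \ref{thm:three}}\label{sec:three}
For a user with $e_i\le0$, both (\ref{eq:pair}) and (\ref{eq:triple}) hold. For a user with $e_i>0$, condition (\ref{C1}) can be met exactly when (\ref{eq:pair}) holds for both other users. In that case only one ordering $(j,k)$ has $\alpha_{ji}+\alpha_{ik}>\alpha_{ii}$, condition (\ref{C2}) is empty, and (\ref{C3}) is (\ref{eq:triple}) for this ordering. This proves the description of $\cR_3$.

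Now suppose that neither failure in the theorem occurs. We show that $\alpha\in\cR_3$. The set $\cP^*(\alpha)$ is convex, because it is a GDoF region. It contains the three single-user points, so its points with all coordinates positive are dense in it. Those points lie in the closed set $\cP(\alpha)$, and hence $\cP^*(\alpha)=\cP(\alpha)$. Inserting the single-user point of $j$ into the bound for the cycle $\{i,j\}$ gives (\ref{eq:pair}).

Call a cover optimal if it minimizes $\sum_l(x_l+u_l)$. For such a cover, $\Sigma=\sum_l(\alpha_{ll}-x_l-u_l)$ bounds the coordinate sum of every point of $\cP(\alpha)$. One such point has coordinates $(\alpha_{ll}-x_l-u_l)^+$. Hence $x_l+u_l\le\alpha_{ll}$ for all $l$, and $\Sigma$ is the sum-GDoF of TIN. By our assumption, no optimal cover satisfies (a) or (b) of Lemma \ref{lem:gain}.

Let $e=\alpha_{ji}+\alpha_{ik}-\alpha_{ii}>0$ for some distinct $i,j,k$. Since (b) fails, every optimal cover has
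\[
x_k\ge\alpha_{ik}-u_i\ge e>0 .
\]
Choose an optimal cover with the smallest $x_k$. If $x_k+u_i>\alpha_{ik}$, we could lower $x_k$ and raise $u_j$ by the same small amount, contrary to this choice. The same applies with $i$ and $j$ exchanged. So $u_j=\alpha_{jk}-x_k$, and
\[
x_i\ge\alpha_{ji}-u_j\ge e+\alpha_{ji}-\alpha_{jk}.
\]
If $x_i=0$, this is already the right inequality in (\ref{C3}). Suppose that $x_i>0$. Then $x_i+u_k=\alpha_{ki}$, since otherwise we could lower $x_i,x_k$ and raise $u_i,u_j$. Also $x_j=0$, since otherwise we could lower all of $x$ and raise all of $u$. Therefore $u_k\ge\alpha_{kj}$, and
\[
e+\alpha_{ji}-\alpha_{jk}\le x_i\le\alpha_{ki}-\alpha_{kj},
\]
which again gives the right inequality in (\ref{C3}). The left inequality follows from the same argument for the transposed matrix, using (a) in place of (b). Thus $\alpha\in\cR_3$. Together with Theorem \ref{thm:main}, this shows that $\cR_3$ is the largest separable regime. \QED

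\subsection{Outer Bound Proof of Example \ref{ex:insep}}\label{sec:example}
For $M=1$, $i\ne j$ and $0\le y\le y'\le\alpha_{ji}$, inequality (\ref{B}) gives
\[
D_i(y')-D_i(y)+G_j(\alpha_{ji}-y)-G_j(\alpha_{ji}-y')\ge y'-y .
\]
Take $(y,y')=(0,\alpha_{ji})$ on each link of a cycle, add, and apply (\ref{A}). This proves the bound in (\ref{eq:cycle}) whenever each user's direct strength is at least the sum of its two cross strengths on the cycle. In the example, the only other cycle is $1\to2\to3\to1$, of weight $11$. For that cycle we use
\begin{align*}
D_1(3)+G_2(3)&\ge3, & D_2(5)+G_3(6)-G_3(1)&\ge5,\\
D_3(2)+G_1(2)&\ge2, & D_1(5)-D_1(4)+G_3(1)&\ge1 .
\end{align*}
Since $D_1(3)\le D_1(4)$, their sum implies
\[
[D_1(5)+G_1(2)]+[D_2(5)+G_2(3)]+[D_3(2)+G_3(6)]\ge11 .
\]
By (\ref{A}), $d_1+d_2+d_3\le26-11=15$. Hence $\cD=\cP(\alpha)$. \QED

\subsection{Proof of Theorem \ref{thm:nolargest}}\label{sec:nolargest}
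Name four of the users $0,1,2,3$ and give them weights $\mu=(2,1,1,1)$. Any further users have weight zero and stay silent. Below, $\{a,b,c\}=\{1,2,3\}$. The network has sub-channels $\sU_c,\sV_c,\sA_c$ for each $c$, and $\sB_{ca}$ for each ordered pair $(c,a)$. Direct strengths not listed are $3$, and all other parameters not listed are $0$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l|l|c}
& cross links & direct links & cycles & total weight\\\hline
$\sU_c$ & $\rho_a=\rho_b=\kappa_0=1$ & $\alpha_{cc}=1$ & $\{0,a\},\{0,b\}$ & $4$\\
$\sV_c$ & $\rho_a=\rho_b=\kappa_c=1$ & $\alpha_{00}=1$ & $\{0,a\},\{b,c\}$ & $3$\\
$\sA_c$ & $\alpha_{ab}=\alpha_{ba}=1,\ \alpha_{a0}=\alpha_{b0}=2$ & $\alpha_{aa}=\alpha_{bb}=2$ & $\{0,a\},\{0,b\}$ & $4$\\
$\sB_{ca}$ & $\alpha_{ac}=\alpha_{0a}=1,\ \alpha_{0c}=2$ & $\alpha_{aa}=1$ & $\{0,a\},\{0,c\}$ & $3$
\end{tabular}
\end{center}
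In the first two rows $\alpha_{ji}=\rho_j+\kappa_i$, and these matrices lie in $\cS_K$. In the last two rows, the only positive excesses equal $1$. Conditions (\ref{C1})--(\ref{C3}) hold with $(i,j,k)=(a,b,0)$ and $(b,a,0)$ for $\sA_c$, and with $(i,j,k)=(a,0,c)$ for $\sB_{ca}$. So these matrices lie in $\cR_K$.

Define the loss of a GDoF tuple as $\sum_i\mu_i(|\ba_{ii}|-d_i)$. By Theorems \ref{thm:main} and \ref{thm:product}, TIN obeys the bounds (\ref{eq:cycle}) on each sub-channel. The cycles in each row use user $i$ at most $\mu_i$ times. Hence the loss of separate TIN is at least
\[
3(4+3+4)+6\cdot3=51 .
\]
We construct a joint scheme with loss $49$.

\paragraph{Digits.} We use multilevel signaling as in \cite{JV}. Take all coefficients equal to $1$, and let $q=\lfloor\bP/16\rfloor$. On each sub-channel, Transmitter $i$ sends $\sum_{\nu=1}^{\alpha_{ii}}X_i(\nu)\bP^{-\nu}$, with digits $X_i(\nu)\in\{0,\ldots,q-1\}$. This meets the power constraint. Up to noise and a bounded term, Receiver $j$ observes
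\[
\sum_{\nu=1}^3\bP^{\nu-1}S_j(\nu),\qquad S_j(\nu)=\sum_iX_i(\alpha_{ji}+1-\nu),
\]
where digits with an index out of range are zero. Since $0\le S_j(\nu)\le\bP/4$, distinct triples $S_j$ give points at distance at least $1/2$, and so $H(S_j|Y_j)=O(1)$.

Some digits will be \emph{free}, meaning independent and uniform. The rest will be functions of the same user's free digits. If each receiver can compute its user's free digits from its sums $S_j$, then random coding gives one GDoF per free digit.

\paragraph{Encoding.} Superscripts name sub-channels, and arithmetic is modulo $q$. Put $z=X_0^{\sU_1}(1)$ and $z_c=X_c^{\sV_c}(1)$. For every $c$ and every $a\ne c$, set
\begin{align*}
X_0^{\sU_2}(1)&=X_0^{\sU_3}(1)=z, &&\\
X_0^{\sV_c}(1)&=-X_0^{\sU_c}(2)-X_0^{\sA_c}(2), & X_c^{\sU_c}(1)&=-X_c^{\sV_c}(2),\\
X_a^{\sA_c}(1)&=-X_a^{\sU_c}(1)-X_a^{\sV_c}(1), & X_a^{\sA_c}(2)&=X_a^{\sV_c}(3)=0,\\
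X_c^{\sB_{ca}}(1)&=z_c, & X_c^{\sB_{ca}}(2)&=X_a^{\sB_{ca}}(1)=0 .
\end{align*}
All other digits are free. User $0$ has $2+3=5$ digits that are not free. Users $1,2,3$ together have $3+18+18=39$. If decoding succeeds, the loss is $2\cdot5+39=49$.

\paragraph{Decoding.} Receiver $0$ has no interference on $\sU_c$ and $\sA_c$, so it reads its digits there. It then knows $X_0^{\sV_c}(1)$, and obtains $z_c$ from $S_0^{\sV_c}(1)=X_0^{\sV_c}(1)+z_c$. Its only interference on $\sB_{ca}$ is $z_c$, which it removes.

Receiver $a\in\{1,2,3\}$ has no interference on $\sV_a$, on $\sA_a$, and on every $\sB$ sub-channel whose second index is not $a$. From $\sV_a$ it learns $X_a^{\sU_a}(1)$, and so obtains $z$ from $S_a^{\sU_a}(1)=X_a^{\sU_a}(1)+z$. For each $c\ne a$ it reads $z_c=S_a^{\sB_{ca}}(1)$. On $\sU_c$ and $\sV_c$ its first digit is free of interference, and its second digit is disturbed only by $z$ and $z_c$, respectively. The only remaining free digit is $X_a^{\sU_c}(3)$. We have
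\begin{align*}
S_a^{\sU_c}(1)&=X_a^{\sU_c}(3)+X_b^{\sU_c}(1)+X_0^{\sU_c}(2)+X_c^{\sU_c}(1),\\
S_a^{\sV_c}(1)&=X_b^{\sV_c}(1)+X_0^{\sV_c}(1)+X_c^{\sV_c}(2),\\
S_a^{\sA_c}(1)&=X_b^{\sA_c}(1)+X_0^{\sA_c}(2).
\end{align*}
By the encoding rules, the contributions of users $b$, $0$ and $c$ cancel when these three lines are added, which leaves $X_a^{\sU_c}(3)$. So the loss $49<51$ is achievable. A largest separable regime would contain both $\cR_K$ and $\cS_K$, and therefore cannot exist. \QED

\section{Discussions}
Separate TIN achieves the GDoF region of parallel interference networks well beyond the condition of Geng et al., but optimality of TIN on each sub-channel is not enough. For three users, conditions (\ref{eq:pair}) and (\ref{eq:triple}) are the weakest hypothesis of the kind used by Sun and Jafar, namely one that is imposed on each sub-channel alone and does not depend on how the users are labeled. For four or more users no weakest hypothesis of this kind exists, since each of two regimes can be separable while their union is not. We have not shown that $\cR_K$ cannot be enlarged when $K\ge4$, and we have not characterized the individual tuples $(\alpha^{[1]},\ldots,\alpha^{[M]})$ for which separate TIN is optimal.

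\end{document}
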